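\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[coro]{Remark}
\newtheorem{defi}[coro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\apliminf}{ap\,lim\,inf}

\title[Wolff potentials without doubling]{Wolff potentials and local behaviour of solutions to elliptic problems with arbitrary Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
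We prove two-sided Wolff potential estimates for $\A$-superharmonic functions when $\A$ has measurable coefficients and arbitrary Orlicz growth. Neither the $\Delta_2$- nor the $\nabla_2$-condition is assumed, and the constants depend only on the dimension and the ellipticity. The estimates reduce to the classical Kilpel\"ainen--Mal\'y form precisely under the $\nabla_2$-condition. As applications we obtain a Harnack inequality, a necessary and sufficient condition on the growth for the continuity of all solutions, and the Hedberg--Wolff theorem for every $N$-function.
\end{abstract}

\maketitle

\section{Introduction}

Much of the local theory of nonlinear equations with measure data rests on pointwise potential estimates, see \cite{KuMi}. Kilpel\"ainen and Mal\'y \cite{KM92,KM94} proved that a nonnegative $p$-superharmonic function $u$ with Riesz measure $\mu$ satisfies
\begin{equation}\label{classical}
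C^{-1}\W^\mu_G(x_0,R)\le u(x_0)\le C\Big(\inf_{B(x_0,R)}u+\W^\mu_G(x_0,R)\Big),
\end{equation}
where $G(t)=t^p/p$, $g=G'$, and
\[
\W^\mu_G(x_0,R)=\int_0^R g^{-1}\Big(\frac{\mu(B(x_0,r))}{r^{n-1}}\Big)\,dr
\]
is the Wolff potential. Other proofs are given in \cite{TW,KK}. Our aim is to find and prove the form that \eqref{classical} takes when $G$ is an arbitrary $N$-function.

The model problem is
\begin{equation}\label{model}
-\dv\Big(a(x)\,g\big(b(x)|Du|\big)\frac{Du}{|Du|}\Big)=\mu\quad\text{in }\Omega\subset\R^n,
\end{equation}
with $a,b$ measurable and bounded between positive constants. The function $g$ is only continuous and strictly increasing, with $g(0)=0$. Thus we admit exponential growth, nearly linear growth $g(t)=\log(1+t)$, any oscillation between the two, and bounded $g$, as in the mean curvature equation.

Let us review what is known for non-power growth. Regularity theory in this setting goes back to Lieberman \cite{Lie}. Mal\'y \cite{Maly} proved an upper potential bound for superminimizers. The work closest to ours is that of Chlebicka, Giannetti and Zatorska-Goldstein \cite{CGZ}. For $G\in\Delta_2\cap\nabla_2$ they obtain \eqref{classical} on small balls, up to additive errors of size $R$, and deduce continuity criteria and a Hedberg--Wolff theorem. Subsequent papers treat generalized Orlicz growth \cite{BK}, the Wiener criterion \cite{LL}, systems \cite{CYZ}, nonlocal operators \cite{KLL}, balayage and renormalized solutions \cite{CKLZ}, and double phase equations \cite{Bar}. To our knowledge, all of these results require the growth to lie between two powers $1<p\le q<\infty$, and their constants depend on $p$ and $q$.

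Theorem~\ref{thm:main} removes both restrictions for local scalar equations with Orlicz growth. In particular, it holds under the assumptions of \cite{CGZ} with the condition $G\in\Delta_2\cap\nabla_2$ deleted. It differs from \eqref{classical} in three ways: constants appear inside the potentials, the infimum enters through a nonlinear expression, and $u$ has to be nonnegative in a larger ball. We show by examples that each change is necessary, and that \eqref{classical} itself holds if and only if $G\in\nabla_2$. Theorem~\ref{thm:signed} is an upper bound for signed data, and Theorem~\ref{thm:HW} characterizes the nonnegative measures in the dual of $W^{1,G}_0$. We also determine the functions $g$ for which all solutions with $\mu=0$ are continuous; $g(t)=\log(1+t)$ is not one of them. For bounded $g$ we consider only Sobolev solutions, not $BV$ solutions.

The known proofs use Caccioppoli inequalities with power-type cutoffs and Harnack inequalities, and these depend on doubling. We estimate instead the $L^1$-norm of the flux $\A(x,Du)$ on level sets, for which the relevant inequalities are linear. The only Sobolev inequality in the proof of the potential estimates is the one in $W^{1,1}$. Several ingredients are classical. Level sets are combined with the isoperimetric inequality as in De Giorgi \cite{DG} and Talenti \cite{Tal}. The substitution in Lemma~\ref{lem:exp} is an Orlicz analogue of Moser's logarithm \cite{Mos}. The telescoping sum in the lower bound and the increasing sequence of levels in the upper bound come from \cite{KM92,KM94}. The main new step is the flux estimate of Proposition~\ref{prop:flux}.

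Section~\ref{sec:results} contains the results, their consequences and the examples. Section~\ref{sec:prelim} collects definitions and auxiliary facts. The potential estimates are proved in Section~\ref{sec:proof}, and the Hedberg--Wolff theorem in Section~\ref{sec:HW}.

\section{Main results and their consequences}\label{sec:results}

\subsection{The setting and the main result}

\subsubsection*{Assumption {\bf (A)}}
The set $\Omega\subset\R^n$, $n\ge2$, is open. The function $g:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, $g(0)=0$, and $G(t)=\int_0^tg$. If $g$ is bounded, we put $g^{-1}(s)=\infty$ for $s\ge\sup g$. The field $\A:\Omega\times\R^n\to\R^n$ is Borel or Carath\'eodory, and for some $\nu\in(0,1]$
\begin{equation}\label{ass}
\A(x,\xi)\cdot\xi\ge\nu|\A(x,\xi)|\,|\xi|,\qquad
\nu g(\nu|\xi|)\le|\A(x,\xi)|\le\nu^{-1}g(|\xi|/\nu).
\end{equation}

This assumption is in force throughout. It does not include monotonicity, but every monotone operator with the usual Orlicz growth and coercivity satisfies it (Lemma~\ref{lem:monotone}). Solutions, $\A$-superharmonic functions and their Riesz measures $\mu_u=-\dv\A(x,Du)$ are defined in Section~\ref{ssec:sols}.

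\subsubsection*{Wolff potential estimates}

\begin{theo}\label{thm:main}
There are constants $K,C\ge1$, depending only on $n$ and $\nu$, with the following property. Let $u\ge0$ be $\A$-superharmonic in $B(x_0,KR)$, and put $\mu=\mu_u$ and $m=\inf_{B(x_0,R)}u$. Then
\begin{equation}\label{main}
\frac1C\,\W^{\mu/C}_G(x_0,R)\le u(x_0)\le
CR\,g^{-1}\Big(Cg\Big(\frac{Cm}{R}\Big)\Big)+C\,\W^{C\mu}_G(x_0,R).
\end{equation}
\end{theo}

If the infimum is replaced by an average, the first term of the upper bound becomes linear, and no sign condition is needed.

\begin{theo}\label{thm:signed}
Let $\mu$ be a nonnegative Radon measure. Suppose that either $u$ is $\A$-superharmonic in $B(x_0,R)$ and $\mu=\mu_u$, or $u$ is a weak solution of $-\dv\A(x,Du)\le\mu$ in $B(x_0,R)$. Then for every $\gamma>0$
\[
\apliminf_{x\to x_0}u(x)\le C_\gamma\Big(\fint_{B(x_0,R)}u_+^\gamma\,dx\Big)^{1/\gamma}+C\,\W^{C\mu}_G(x_0,R),
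\]
where $C=C(n,\nu)$ and $C_\gamma=C_\gamma(n,\nu,\gamma)$.
\end{theo}

The left-hand side is the supremum of all $t$ such that $\{u<t\}$ has density zero at $x_0$. It equals $u(x_0)$ at Lebesgue points, and it is at least $u(x_0)$ if $u$ is $\A$-superharmonic. For a weak solution with a signed datum $\mu$, applying the theorem to $u$ and $-u$ bounds $|u|$ in terms of $\W_G^{C|\mu|}$.

\begin{rem}
For $g(t)=t^{p-1}$, Theorem~\ref{thm:main} gives \eqref{classical} with the constant $C(n,\nu)^{p/(p-1)}$ for all $1<p<\infty$. By \eqref{radial} below, this is the right order as $p\to1$. For $p$-harmonic functions, Harnack constants of this order are known \cite{MRS,BMRSX}.
\end{rem}

\begin{rem}[The constants inside the potentials are necessary]
Let $g(t)=\log(1+t)$, and let $\mu$ be radial with $\mu(B_r)=\beta r^{n-1}\log(1/r)$ for $r<R$, where $R$ is small. The function $u(x)=\int_{|x|}^Rg^{-1}(\lambda\mu(B_r)r^{1-n})\,dr$ is $\A$-superharmonic and solves \eqref{model} with $b=1$ and $1/a=\lambda|\partial B_1|$. Now $u(0)<\infty$ if and only if $\lambda\beta<1$, while $\W^\mu_G(0,R)<\infty$ if and only if $\beta<1$. So either of these quantities can be infinite while the other is finite.
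\end{rem}

\begin{rem}[$K$ must depend on $\nu$]
Fix $\Lambda\ge1$ and $0<\delta\le1/(12\Lambda)$, and let $g(t)=\delta t/(t+\delta)+(t-1)_+$. In $B_\Lambda$ put
\[
u=\Big(\delta(x_1+2\Lambda)+\min\big\{(x_1-\tfrac14)_+,\tfrac14\big\}\Big)(x_2+2\Lambda),\qquad
F=\begin{cases}\delta e_1,&x_1<\frac12,\\ (2\Lambda-x_2)e_2,&x_1>\frac12.\end{cases}
\]
We have $F\cdot Du\ge\frac14|F||Du|$. Moreover, $\delta\le|Du|\le4\Lambda$ for $x_1<\frac12$, and $\frac14\le|Du|\le1$ for $x_1>\frac12$. Hence the pair $(Du,F)$ satisfies \eqref{ass} with $\nu=1/(8\Lambda)$. By Lemma~\ref{lem:realize}, $F=\A(x,Du)$ for a monotone operator whose ellipticity depends only on $\Lambda$. The measure $\mu=-\dv F$ dominates the Lebesgue measure on $\{x_1>\frac12\}$, and $g^{-1}(s)\ge1$ for $s\ge\delta$. So for any fixed $C$ we get $\W_G^{\mu/C}(0,1)\ge\frac14$ when $\delta$ is small, whereas $u(0)=4\Lambda^2\delta$. Thus the lower bound fails with $K=\Lambda$.
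\end{rem}

\subsection{Local behaviour of solutions}

Here $K$ is the constant of Theorem~\ref{thm:main}, and solutions are represented as in Remark~\ref{rem:rep}. Applying the theorem with radius $2R$ at each point of $B_R$ gives a Harnack inequality.

\begin{coro}
If $u\ge0$ is a weak solution of $-\dv\A(x,Du)=0$ in $B_{(2K+1)R}$, then
\[
\sup_{B_R}u\le CR\,g^{-1}\Big(Cg\Big(\frac CR\inf_{B_R}u\Big)\Big),\qquad C=C(n,\nu).
\]
\end{coro}

For unbounded $g$, the global $\nabla_2$-condition is equivalent to the existence of $d_G$ such that $g^{-1}(2s)\le d_G\,g^{-1}(s)$ for all $s>0$.

\begin{coro}\label{cor:nabla}
Let $g$ be unbounded. If $G\in\nabla_2$, then \eqref{classical} holds with $C=C(n,\nu,d_G)$ for every nonnegative $\A$-superharmonic function in $B(x_0,2R)$. Conversely, fix $\Lambda\ge2$. If the upper bound in \eqref{classical} holds with one constant for all positive solutions in $B(x_0,\Lambda R)$ of \eqref{model} with $a=b=1$ and $\mu=0$, then $G\in\nabla_2$.
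\end{coro}

\begin{proof}
Under $\nabla_2$, constants can be taken out of $g^{-1}$. Let $r=R/K$ and $m=\inf_{B(x_0,R)}u$, and put $m(y)=\inf_{B(y,r)}u$ for $y\in B(x_0,R)$. By \eqref{quantile}, $m(y')\le Cm(y)$ whenever $|y-y'|\le r$. Chaining gives $m(y)\le Cm$ for all $y$, so Theorem~\ref{thm:main} with radius $r$ yields the upper bound. It also yields $\W_G^\mu(x_0,r)\le Cu(x_0)$. By \eqref{mass} and a covering, $\mu(B(x_0,R))\le Cr^{n-1}g(Cm/r)$. Hence the part of the potential between the radii $r$ and $R$ is at most $Cm\le Cu(x_0)$.

For the converse, take $s>0$ and a point $y$ with $|y-x_0|=2\Lambda R$. The function
\[
u(x)=\int_{|x-y|}^{3\Lambda R}g^{-1}\Big(s\Big(\frac{(2\Lambda+1)R}{t}\Big)^{n-1}\Big)\,dt
\]
is a positive solution in $B(x_0,\Lambda R)$. With $\lambda=\big(\frac{4\Lambda+2}{4\Lambda+1}\big)^{n-1}>1$ we have $m\le\Lambda Rg^{-1}(s)$ and
\begin{equation}\label{radial}
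u(x_0)\ge\frac R2\,g^{-1}(\lambda s)\ge\frac R2\,g^{-1}\Big(\lambda g\Big(\frac{m}{\Lambda R}\Big)\Big).
\end{equation}
So \eqref{classical} forces $g^{-1}(\lambda s)\le2C\Lambda g^{-1}(s)$ for all $s$, that is, $G\in\nabla_2$.
\end{proof}

Inequality \eqref{radial} also shows that the first term of the upper bound in \eqref{main} is optimal for every unbounded $g$, up to the values of the constants.

Next we extend the continuity criterion of \cite{CGZ}. The decisive condition is
\begin{equation}\label{D}
\int_0^1g^{-1}\big(c\,g(1/r)\big)\,dr=\infty\qquad\text{for every }c>0.
\end{equation}
It follows from $\nabla_2$, and it fails for $g(t)=\log(1+t)$.

\begin{coro}\label{cor:cont}
Let $u$ be $\A$-superharmonic with $u(x_0)<\infty$, and let $C$ be the constant of Theorem~\ref{thm:main}. Put $\omega_\lambda(r)=\sup_{x\in B(x_0,r)}\W_G^{\lambda\mu_u}(x,r)$.
\begin{enumerate}
\item[(i)] If $u$ is continuous at $x_0$, then $\omega_{1/C}(r)\to0$ as $r\to0$.
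\item[(ii)] If \eqref{D} holds and $\omega_C(r)\to0$, then $u$ is continuous at $x_0$. In particular, under \eqref{D} all weak solutions of $-\dv\A(x,Du)=0$ are continuous.
\item[(iii)] If \eqref{D} fails, then for some operator of the form \eqref{variational} the equation $-\dv\A(x,Du)=0$ has a bounded weak solution with no continuous representative.
\end{enumerate}
\end{coro}

\begin{proof}
Let $i(r)=\inf_{B(x_0,r)}u$. For (i), apply the lower bound to $u-i((K+1)r)$.

(ii) Put $K'=2K+1$ and $y(r)=i(r)-i(K'r)$. As in \eqref{telescope}, $\int_0y(r)\,dr/r<\infty$. Suppose that $\limsup_{x\to x_0}u(x)>u(x_0)+2\tau$ for some $\tau>0$. Apply the upper bound, with radius $2r$, to $u-i(K'r)$ at a point of $B(x_0,r)$ where $u>u(x_0)+2\tau$. For all small $r$ we get
\[
\tau\le2Cr\,g^{-1}\Big(Cg\Big(\frac{Cy(r)}{2r}\Big)\Big),\qquad\text{so}\qquad
\frac{y(r)}r\ge\frac2C\,g^{-1}\Big(\frac1Cg\Big(\frac{\tau}{2Cr}\Big)\Big).
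\]
This contradicts \eqref{D}. Weak solutions are locally bounded by Theorem~\ref{thm:signed}, so the last assertion follows.

(iii) Suppose that $k(r)=g^{-1}(cg(1/r))$ is integrable near $0$. Then $c<1$, and $rk(r)\to0$ because $k$ is monotone. Put $\Lambda=c^{-10}$ and $H(r)=\int_0^rk$. We work with $r$ so small that $H(r)\le1$ and $k(r)\le1/(\Lambda r)$. The latter means $cg(1/r)\le g(1/(\Lambda r))$. Hence the function $f$ defined by
\[
\log f(r)=\frac1{\log\Lambda}\int_r^{\Lambda r}\log g(1/t)\,\frac{dt}t
\]
satisfies $cg(1/r)\le f(r)\le g(1/r)$ and $r|f'|\le f/10$. In particular, $f(r)=O(r^{-1/10})$. Now let $r=(x_1^2+x_2^2)^{1/2}$ and
\[
u=(1+H(r))\max\Big\{-1,\min\Big\{\frac{x_1}{|x_2|},1\Big\}\Big\},\qquad
F=\big(\partial_2(x_2f),-\partial_1(x_2f),0,\dots,0\big).
\]
Then $\dv F=0$ and $|F-fe_1|\le f/10$. Where $|x_1|>|x_2|$, we have $|Du|=k$ and $\partial_1u\ge k/\sqrt2$. Where $|x_1|<|x_2|$, we have $1/r\le\partial_1u\le|Du|\le5/r$. In both regions
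\[
\partial_1u\ge|Du|/5,\qquad g(|Du|/5)\le g(1/r)\le c^{-1}g(|Du|).
\]
Therefore $(Du,F)$ satisfies \eqref{ass} with $\nu=c/11$, and Lemma~\ref{lem:realize} provides the operator. Also $u\in W^{1,1}_{\rm loc}$, and $|F||Du|=O(r^{-11/10})$ is locally integrable. Finally, $u\ge1$ for $x_1>|x_2|$ and $u\le-1$ for $x_1<-|x_2|$.
\end{proof}

\subsection{The Hedberg--Wolff theorem}

We write $\mu\in(W^{1,G}_0(\Omega))'$ if there is $\Lambda$ such that $|\int\varphi\,d\mu|\le\Lambda\|D\varphi\|_{L^G(\Omega)}$ for all $\varphi\in C_0^\infty(\Omega)$.

\begin{theo}\label{thm:HW}
Let $\Omega$ be bounded, and let $\mu$ be a nonnegative Radon measure with compact support in $\Omega$. Then $\mu\in(W^{1,G}_0(\Omega))'$ if and only if
\begin{equation}\label{energy}
\int_\Omega\W_G^{\lambda\mu}(x,R)\,d\mu(x)<\infty\qquad\text{for some }\lambda,R>0.
\end{equation}
\end{theo}

For powers this is due to Hedberg and Wolff \cite{HW}, and for $G\in\Delta_2\cap\nabla_2$ it is proved in \cite{CGZ}. For bounded $g$, condition \eqref{energy} amounts to $\mu(B(x,r))\le cr^{n-1}$, and we recover the theorem of Meyers and Ziemer \cite{MZ}.

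\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unless stated otherwise, $C$ denotes a constant that depends only on $n$ and $\nu$ and may change from line to line. Balls are open. The conjugate of $G$ is $\widetilde G(s)=\int_0^sg^{-1}$, so that $st\le G(t)+\widetilde G(s)$. The Luxemburg norm satisfies $\|f\|_{L^G}\le1+\int G(|f|)\,dx$.

We use De Giorgi's form of the isoperimetric inequality. If $B$ is a ball, $w\in W^{1,1}(B)$, $a<b$ and $|B\cap\{w\le a\}|\ge\vartheta|B|$, then
\begin{equation}\label{DG}
(b-a)\,|B\cap\{w\ge b\}|^{1-1/n}\le C(n,\vartheta)\int_{B\cap\{a<w<b\}}|Dw|\,dx.
\end{equation}

\subsection{The operator}

\begin{lem}\label{lem:monotone}
Let $\A(x,\cdot)$ be monotone, and suppose that
\[
\A(x,\xi)\cdot\xi\ge c_1G(c_1|\xi|),\qquad|\A(x,\xi)|\le c_2g(c_2|\xi|),
\]
where $0<c_1\le1\le c_2$. Then \eqref{ass} holds with $\nu=\nu(c_1,c_2)$.
\end{lem}

\begin{proof}
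We omit $x$ and let $t=|\xi|>0$. Since $G(\tau)\ge\frac\tau2g(\frac\tau2)$, we have $\A(\xi)\cdot\xi\ge\frac12c_1^2\,t\,g(c_1t/2)$. This gives the lower bound for $|\A(\xi)|$. Let $\zeta$ have length $c_1t/(2c_2)$ and the direction of $\A(\xi)$. By monotonicity,
\[
\frac{c_1t}{2c_2}|\A(\xi)|\le\A(\xi)\cdot\xi+\A(\zeta)\cdot(\zeta-\xi)
\le\A(\xi)\cdot\xi+2c_2t\,g\Big(\frac{c_1t}2\Big)\le\Big(1+\frac{4c_2}{c_1^2}\Big)\A(\xi)\cdot\xi.\qedhere
\]
\end{proof}

Our regularity assumptions on $g$ exclude no $N$-function $G$. Indeed, $\frac{1+2t}{1+t}\frac{G(t)}t$ is continuous and strictly increasing, and it lies between $\frac12G'(t/2)$ and $2G'(t)$. It can therefore replace $G'$ at the cost of changing the constants.

The next lemma is used only in the examples.

\begin{lem}\label{lem:realize}
Let $Z\ne0$ and $F$ be measurable vector fields that satisfy \eqref{ass} in place of $\xi$ and $\A(x,\xi)$. Then $F=\A(x,Z)$ for an operator
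\begin{equation}\label{variational}
\A(x,\xi)=a(x)\,D_\xi\,G(|M(x)\xi|),
\end{equation}
where $a$ and the matrix $M$ are measurable, and $a$, $1/a$, $|M|$, $|M^{-1}|$ are bounded in terms of $\nu$.
\end{lem}

\begin{proof}
Let $e=Z/|Z|$, $f=F/|F|$ and $a=e\cdot f\in[\nu,1]$. The matrix $P=I-e\otimes e+a^{-1}f\otimes f$ is positive definite, with $Pe=f$, $\det P=a$ and $|P|\le1+1/\nu$. Choose $\beta\in[\nu,1/\nu]$ with $\beta g(\beta|Z|)=|F|$, and take $M=\beta(P/a)^{1/2}$.
\end{proof}

From now on we write
\[
F=\A(x,Du).
\]
For every $\sigma>0$, comparing $|Du|$ with $\sigma/\nu$ and with $\nu\sigma$ gives
\begin{equation}\label{split}
|Du|\le\frac\sigma\nu+\frac{|F||Du|}{\nu g(\sigma)},\qquad
|F|\le\frac{g(\sigma)}\nu+\frac{|F||Du|}{\nu\sigma}.
\end{equation}
For every $L\ge0$, comparing $\nu|Du|$ with $2L$ gives
\begin{equation}\label{absorb}
|F|(\nu|Du|+L)\le3|F|(\nu|Du|-L)+\frac{4L}\nu\,g\Big(\frac{2L}{\nu^2}\Big).
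\end{equation}

\subsection{Solutions and $\A$-superharmonic functions}\label{ssec:sols}

Let $u\in W^{1,1}_{\rm loc}(\Omega)$ and $|F||Du|\in L^1_{\rm loc}(\Omega)$. Then $F\in L^1_{\rm loc}(\Omega)$ by \eqref{split}. We call $u$ a \emph{weak solution} of $-\dv\A(x,Du)=\mu$, or of the corresponding inequality, if this relation holds in the sense of distributions. We call $u$ a \emph{supersolution} if $-\dv F\ge0$.

\begin{defi}\label{def:sh}
A function $u:\Omega\to(-\infty,\infty]$ is \emph{$\A$-superharmonic} if it is finite a.e., $\min\{u,k\}$ is a supersolution for every $k\in\R$, and
\[
u(x)=u^*(x):=\lim_{r\to0}\essinf_{B(x,r)}u\qquad\text{for every }x\in\Omega.
\]
\end{defi}

Such a function is lower semicontinuous, and its infimum over an open set equals its essential infimum. We set $Du=D\min\{u,k\}$ on $\{u<k\}$. Proposition~\ref{prop:flux} will show that $F\in L^1_{\rm loc}$. Thus $-\dv F$ is a limit of nonnegative distributions, and so it is a nonnegative Radon measure $\mu_u$.

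\begin{rem}
In the doubling setting of \cite{CGZ}, superharmonic functions are defined by comparison with continuous solutions. Those that are finite a.e.\ satisfy Definition~\ref{def:sh}. Their truncations are supersolutions by \cite[Lemma~4.6]{CZ}, and $u\le u^*$ by lower semicontinuity. For equality we argue as in \cite[Chapter~7]{HKM}. If $u(x)<k<u^*(x)$, then $\min\{u,k\}=k$ a.e.\ near $x$. Its Poisson modification in a small ball about $x$ is a continuous solution there and lies below $u$ \cite[Theorem~3]{CZ}. It has boundary values $k$, so it equals $k$, a contradiction.
\end{rem}

\subsection{Test functions}

We call $v\in W^{1,1}(\Omega)$ \emph{admissible} if it is nonnegative, bounded and compactly supported, and $|Dv|\le c(1+|Du|)$ for some $c$.

\begin{lem}\label{lem:test}
Let $v$ be admissible.
\begin{enumerate}
\item[(i)] If $u$ is a weak solution of $-\dv F\le\mu$, where $\mu\ge0$, and $v\le\eta\in C_0(\Omega)$, then $\int F\cdot Dv\,dx\le\int\eta\,d\mu$.
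\item[(ii)] If $u$ is a supersolution, then $\int F\cdot Dv\,dx\ge0$. The same holds if $u$ is $\A$-superharmonic and $v=0$ on $\{u\ge k\}$ for some $k$.
\item[(iii)] If $u$ is a supersolution, so is $\min\{u,k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ass}, both $G(\nu|Du|)$ and $\widetilde G(\nu|F|)$ are at most $|F||Du|$. Hence $G(c'|Dv|)\in L^1$ for some $c'>0$. Let $v_\ve$ be the mollifications of $v$. By Jensen's inequality the functions $G(c'|Dv_\ve|)$ are uniformly integrable, and by Young's inequality so are the functions $F\cdot Dv_\ve$. Vitali's theorem gives $\int F\cdot Dv_\ve\to\int F\cdot Dv$. This proves (i) and the first part of (ii). For the second part, apply the first to $\min\{u,k\}$. For (iii), take $v=\phi\min\{1,(k-u)_+/\delta\}$ with $0\le\phi\in C_0^\infty$, use $F\cdot Du\ge0$, and let $\delta\to0$.
\end{proof}

\begin{rem}\label{rem:rep}
Every supersolution $u$ has the $\A$-superharmonic representative $u^*$. Indeed, Theorem~\ref{thm:signed} applies to $k-u$ with the operator $-\A(x,-\xi)$ and $\mu=0$. It gives $k-u\le C\fint_{B(x,2r)}(k-u)_+$ a.e.\ in $B(x,r)$. Hence $u^*>-\infty$, and the choice $k=u(x)$ shows that $u^*=u$ at Lebesgue points. This remark is not used in the proofs of the theorems.
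\end{rem}

\subsection{A level set lemma}

\begin{lem}\label{lem:layer}
Let $u$ be as in Theorem~\ref{thm:signed}, and let $B$ be a ball compactly contained in its domain. Let $w=u-\psi$, where $\psi$ is Lipschitz with $|D\psi|\le L$. Suppose that $\Phi,\rho>0$, $|B\cap\{w>0\}|\le\rho^n\le|B|/2$, and
\begin{equation}\label{H}
\int_{B\cap\{a<w<b\}}|F|(\nu|Du|-L)\,dx\le\Phi\,(b-a)\qquad\text{for all }0\le a<b.
\end{equation}
\begin{enumerate}
\item[(i)] We have $\int_{B\cap\{w>C\rho L\}}|F|\,dx\le C\rho\Phi$.
\item[(ii)] If $L=0$, then for each $k\in\mathbb N$ there is $0\le t\le C\rho\,g^{-1}(C2^{kn}\Phi\rho^{1-n})$ with
\[
|B\cap\{w>t\}|\le2^{-kn}\rho^n,\qquad\int_{B\cap\{w>t\}}|F|\,dx\le C2^{-k}\rho\Phi.
\]
\end{enumerate}
\end{lem}

\begin{proof}
All sets are intersected with $B$. Let $\rho_j=2^{-j}\rho$, and let $t_j$ be the least $t\ge0$ with $|\{w>t\}|\le\rho_j^n$, so that $t_0=0$. With $C_1=C_1(n,\nu)$ to be chosen, put
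\begin{gather*}
\delta_j=t_{j+1}-t_j,\qquad Z_j=\{t_j<w<t_{j+1}\},\\
\sigma_j=g^{-1}(C_1\Phi\rho_j^{1-n}),\qquad\tau_j=\max\{2L/\nu^2,\sigma_j\}.
\end{gather*}
We claim that
\begin{equation}\label{height}
\delta_j\le C\rho_j\tau_j.
\end{equation}
We may assume that $\tau_j<\infty$ and $\delta_j>0$. Then $|\{w\ge t_{j+1}\}|\ge\rho_{j+1}^n$ and $|Z_j|\le\rho_j^n$. By \eqref{H} and \eqref{absorb},
\begin{equation}\label{layer-energy}
\int_{Z_j}|F||Du|\,dx\le C\big(\Phi\delta_j+\tau_jg(\tau_j)\rho_j^n\big).
\end{equation}
Using \eqref{DG}, and then \eqref{split} with $\sigma=\tau_j$, we obtain
\[
\delta_j\rho_j^{n-1}\le C\int_{Z_j}(|Du|+L)\,dx\le C\tau_j\rho_j^n+\frac{C\Phi\delta_j}{g(\tau_j)}
\le C\tau_j\rho_j^n+\frac C{C_1}\delta_j\rho_j^{n-1}.
\]
For large $C_1$ the last term is absorbed, which proves \eqref{height}.

Let $J$ be the least index with $\sigma_J\ge2L/\nu^2$. We claim that
\begin{equation}\label{tail}
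\int_{\{w>t_j\}}|F|\,dx\le C\rho_j\Phi\qquad\text{for }j\ge J.
\end{equation}
Let $i\ge j$, so that $\tau_i=\sigma_i$. If $\sigma_i<\infty$, then \eqref{height} and \eqref{layer-energy} give $\int_{Z_i}|F||Du|\le C\Phi\rho_i\sigma_i$. The second inequality in \eqref{split} then gives $\int_{Z_i}|F|\le C\rho_i\Phi$. If $\sigma_i=\infty$, the same bound follows from $|F|\le\nu^{-1}\sup g\le C\Phi\rho_i^{1-n}$. Up to a null set, the rest of $\{w>t_j\}$ lies in the level sets $\{w=t_i\}$. There $Du=D\psi$ a.e., so $|F|\le\nu^{-1}g(L/\nu)\le C\Phi\rho_j^{1-n}$, and this part has measure at most $\rho_j^n$. Summing proves \eqref{tail}.

By \eqref{height} we have $t_J\le C\rho L$, which gives (i). If $L=0$, then $J=0$ and $t_k\le C\rho\sigma_k$, which gives (ii).
\end{proof}

\section{Proof of the potential estimates}\label{sec:proof}

\subsection{Reductions and outline}
Replace $u$ by $u(x_0+Rx)/R$ and $\A$ by $\A(x_0+Rx,\xi)$. This preserves $g$ and $\nu$, so we may take $x_0=0$ and $R=1$ when convenient. Adding a constant to $u$ does not change $F$.

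For an $\A$-superharmonic function $u$ we measure the flux across the level $a$ in $B_r$ by
\[
\cF(r,a)=\liminf_{\delta\to0^+}\frac1\delta\int_{B_r\cap\{a<u<a+\delta\}}|F||Du|\,dx.
\]
The integral of the derivative of a monotone function is at most its increment. Hence, for $a<b$ and every continuous $h\ge0$,
\begin{equation}\label{coarea}
\int_a^bh(t)\,\cF(r,t)\,dt\le\int_{B_r\cap\{a<u<b\}}h(u)|F||Du|\,dx.
\end{equation}

Both bounds in Theorem~\ref{thm:main} follow from an estimate of $\int|F|$ in terms of $\inf u$. We first control the flux up to a level that $u$ exceeds only on a small set, and then control it on that set.

\subsection{The flux estimate}

\begin{lem}\label{lem:exp}
Let $K\ge8$, and let $u\ge0$ be $\A$-superharmonic in $B_K$. Suppose that $s>0$, $e^Ks<\sup g$ and $\inf_{B_1}u<\frac{\nu^2}2g^{-1}(s)$. Then there is a level $a\le Kg^{-1}(e^Ks)$ such that
\[
|B_3\cap\{u>a\}|^{1-1/n}\le\frac C{K-7},\qquad
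\int_{B_3\cap\{u\le a\}}|F|\,dx+\cF(3,a)\le Ce^Ks,
\]
where $C$ does not depend on $K$.
\end{lem}

\begin{proof}
Define
\[
U(\theta)=\frac{\nu^2}2\int_0^\theta g^{-1}(se^\tau)\,d\tau,\qquad0\le\theta\le K.
\]
Let $\Theta=U^{-1}$ on $[0,U(K)]$, and let $\Theta=K$ beyond $U(K)$. This function is Lipschitz. Put $z=\Theta(u)$ and $w=z+|x|$. On $\{z<K\}$ we have $Du=L\,Dz$, where $L=\nu^2\sigma/2$ and $\sigma=g^{-1}(se^z)$. Applying \eqref{absorb} and \eqref{split} pointwise and dividing by $L$, we get
\begin{equation}\label{pointwise}
|F|(\nu|Dz|+1)\le3|F|(\nu|Dz|-1)+Cse^z,\qquad|Dz|\le C+\frac{C|F||Dz|}{se^z}.
\end{equation}
For $0<t<K$, the function $(e^{-w}-e^{-t})_+$ is admissible and vanishes on $\{u\ge U(K)\}$. Lemma~\ref{lem:test}(ii) gives
\[
\int_{\{w<t\}}e^{-w}|F|(\nu|Dz|-1)\,dx\le0.
\]
Since $e^{-w}e^z=e^{-|x|}$, the two inequalities in \eqref{pointwise} now yield
\begin{equation}\label{log}
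\frac1s\int_{\{w<t\}}e^{-w}|F|(|Dz|+1)\,dx+\int_{\{w<t\}}e^{-|x|}|Dz|\,dx\le C\int_{\{w<t\}}e^{-|x|}\,dx\le C.
\end{equation}
By monotone convergence this also holds for $t=K$.

If $t\le3$, then $\{w<t\}\subset B_3$, and \eqref{log} gives $\int_{\{w<t\}}|Dw|\le C|\{w<t\}|$. Let $Y(t)=\int(t-w)_+\,dx$. By the H\"older and Sobolev inequalities,
\[
Y(t)\le C|\{w<t\}|^{1+1/n}=CY'(t)^{1+1/n}\qquad\text{for a.e.\ }t\le3.
\]
We have $Y(2)>0$ because $\inf_{B_1}u<U(1)$. Hence $(Y^{1/(n+1)})'\ge1/C$ a.e.\ in $(2,3)$, and $Y(3)\ge1/C$. Since $Y(3)\le3|\{w<3\}|$, it follows that $|B_3\cap\{z<3\}|\ge1/C$.

Note that $B_3\cap\{z<K-3\}\subset\{w<K\}$. By \eqref{DG} and \eqref{log},
\begin{gather*}
(K-7)\,|B_3\cap\{z\ge K-4\}|^{1-1/n}\le C,\\
\int_{B_3\cap\{z<K-3\}}|F|(|Dz|+1)\,dx\le Ce^Ks.
\end{gather*}
Finally, apply \eqref{coarea} with $h=\Theta'$ on the interval $(U(K-4),U(K-3))$, over which $h$ has integral $1$. We find a level $a$ in this interval with $\cF(3,a)\le Ce^Ks$. It has all the required properties.
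\end{proof}

\begin{lem}\label{lem:up}
There is $\rho_*=\rho_*(n,\nu)>0$, with $\rho_*^n\le\frac12|B_{1/4}|$, such that the following holds. Let $u$ be $\A$-superharmonic in $B_4$ and let $\Phi>0$. If $|B_3\cap\{u>a\}|\le\rho_*^n$ and $\cF(3,a)\le\Phi$, then
\[
\int_{B_2\cap\{u>a\}}|F|\,dx\le C\Phi.
\]
\end{lem}

\begin{proof}
We describe one step of an iteration. It involves a number $N$ chosen later, and the constants in this step do not depend on $N$. Suppose that
\begin{equation}\label{state}
|B_r\cap\{u>a\}|\le\rho^n\le\tfrac12|B_2|,\qquad\cF(r,a)\le\Phi,
\end{equation}
and that $d:=N\rho$ satisfies $2\le r-d<r\le3$. If $N\Phi\rho^{1-n}\ge\sup g$, then $\int_{B_r\cap\{u>a\}}|F|\le Cd\Phi$ by \eqref{ass}, and the iteration stops. Otherwise, define $\sigma$, $L$ and $\psi$ by
\[
g(\sigma)\rho^n=d\Phi,\qquad L=\nu^2\sigma/2,\qquad\psi=a+L\min\{(r-|x|)_+,d\}.
\]
The function $v=\chi_\delta(u)(\psi-u)_+$, where $\chi_\delta(t)=\min\{1,(t-a)_+/\delta\}$, is admissible. It vanishes outside $B_r$ and on $\{u\ge a+Ld\}$. Lemma~\ref{lem:test}(ii) gives
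\[
\int_{\{u<\psi\}}\chi_\delta(u)|F|(\nu|Du|-L)\,dx\le\frac{Ld}\delta\int_{B_r\cap\{a<u<a+\delta\}}|F||Du|\,dx.
\]
Let $\delta\to0$ along a sequence that realizes $\cF(r,a)$. The set $\{a<u<\psi\}$ has measure at most $\rho^n$, and it contains $Z=B_{r-d}\cap\{a<u<a+Ld\}$. Hence \eqref{absorb} gives
\begin{equation}\label{step}
\int_Z|F|(|Du|+L)\,dx\le C\big(Ld\Phi+Lg(\sigma)\rho^n\big)\le CLd\Phi.
\end{equation}

In particular, $\int_Z|F|\le Cd\Phi$. By \eqref{coarea} there is $a'\in(a+Ld/2,a+Ld)$ with $\cF(r-d,a')\le C_2\Phi$, where $C_2\ge1$. By \eqref{split} and \eqref{step}, $\int_Z|Du|\le CL\rho^n$. So \eqref{DG} yields
\[
|B_{r-d}\cap\{u>a'\}|^{1-1/n}\le C_3\,\rho^n/d=C_3\,\rho^{n-1}/N.
\]
Fix $N$ by the equation $(C_3/N)^{1/(n-1)}=1/(2C_2)$. Then \eqref{state} holds again with
\[
r'=r-d,\qquad a',\qquad\rho'=\rho/(2C_2),\qquad\Phi'=C_2\Phi.
\]

Choose $\rho_*$ with $2N\rho_*\le1$ and $\rho_*^n\le\frac12|B_{1/4}|$, and iterate starting from $r_0=3$, $\rho_0=\rho_*$. Since $\rho_j\le2^{-j}\rho_*$, all the radii are at least $2$. Also $d_j\Phi_j=2^{-j}N\rho_*\Phi\le2^{-j}\Phi$. Therefore
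\[
\int_{B_2\cap\{a_j<u\le a_{j+1}\}}|F|\,dx\le C2^{-j}\Phi.
\]
Either the iteration stops, or $|B_2\cap\{u>a_j\}|\to0$. In both cases, summing over $j$ completes the proof.
\end{proof}

\begin{prop}\label{prop:flux}
There are $K,C$, depending only on $n$ and $\nu$, such that the following holds. If $u\ge0$ is $\A$-superharmonic in $B_{KR}$ and $m=\inf_{B_R}u$, then
\begin{gather}
\int_{B_{2R}}|F|\,dx\le CR^ng(Cm/R),\label{flux}\\
\big|B_{3R}\cap\big\{u>CR\,g^{-1}\big(Cg(Cm/R)\big)\big\}\big|\le\tfrac12|B_{R/4}|.\label{quantile}
\end{gather}
\end{prop}

\begin{proof}
Let $R=1$. Fix $K\ge8$ so large that Lemma~\ref{lem:exp} gives $|B_3\cap\{u>a\}|\le\rho_*^n$. Put $s_0=g(2m/\nu^2)$. If $e^Ks_0\ge\sup g$, then \eqref{flux} follows from \eqref{ass}, and the level in \eqref{quantile} is infinite once $C$ is large. Otherwise, apply Lemmas~\ref{lem:exp} and~\ref{lem:up} with $s>s_0$, and let $s\to s_0$.
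\end{proof}

Applied on small balls to $u$ minus a constant, \eqref{flux} shows that $F\in L^1_{\rm loc}$ for every $\A$-superharmonic function $u$. Hence $\mu_u$ is well defined. Testing with a cutoff function, we obtain in the situation of Proposition~\ref{prop:flux} that
\begin{equation}\label{mass}
\mu_u(B_R)\le\frac1R\int_{B_{2R}}|F|\,dx\le CR^{n-1}g(Cm/R).
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Let $i(r)=\inf_{B(x_0,r)}u$. For $r\le R$, apply \eqref{mass} to $u-i(Kr)$ with radius $r$. This gives
\[
g^{-1}\Big(\frac{\mu(B(x_0,r))}{Cr^{n-1}}\Big)\le C\,\frac{i(r)-i(Kr)}r.
\]
For $0<\ve<R$ we have
\begin{equation}\label{telescope}
\int_\ve^R\frac{i(r)-i(Kr)}r\,dr=\int_\ve^{K\ve}\frac{i(r)}r\,dr-\int_R^{KR}\frac{i(r)}r\,dr\le\big(u(x_0)-i(KR)\big)\log K.
\end{equation}
Since $i(KR)\ge0$, letting $\ve\to0$ proves the lower bound.\qed

\subsection{Proof of the upper bounds}

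In this subsection $u$ and $\mu$ are as in Theorem~\ref{thm:signed}, and all balls are centred at $x_0$.

\begin{lem}\label{lem:cacc}
Let $\psi$ and $\eta$ be Lipschitz, with $\eta\ge0$ compactly supported, and let $w=u-\psi$. Then for $a<b$
\[
\int_{\{a<w<b\}}\eta\,F\cdot Dw\,dx\le(b-a)\Big(\int\eta\,d\mu+\int_{\{w>a\}}|F||D\eta|\,dx\Big).
\]
\end{lem}

\begin{proof}
Let $\chi=\min\{1,(w-a)_+/(b-a)\}$. It suffices to show that $\int F\cdot D(\eta\chi)\,dx\le\int\eta\,d\mu$. For weak solutions this is Lemma~\ref{lem:test}(i). If $u$ is $\A$-superharmonic, then $\int F\cdot D(\eta(1-\chi))\,dx\ge0$ by Lemma~\ref{lem:test}(ii). We subtract this from the identity $\int F\cdot D\eta\,dx=\int\eta\,d\mu$.
\end{proof}

\begin{prop}\label{prop:iter}
Let $2r\le R$, $\ell\in\R$ and $E\ge0$. Suppose that
\[
|B_{r/2}\cap\{u>\ell\}|\le\tfrac12|B_{r/2}|,\qquad\int_{B_r\cap\{u>\ell\}}|F|\,dx\le Er^n.
\]
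Then
\[
\apliminf_{x\to x_0}u(x)\le\ell+Cr\,g^{-1}(CE)+C\,\W_G^{C\mu}(x_0,2r).
\]
\end{prop}

\begin{proof}
By continuity of $g^{-1}$ we may assume that $E>0$. Put
\[
r_j=2^{-j}r,\qquad m_j=r_j^{1-n}\mu(B_{r_j}),\qquad\lambda_j=\max\{E,m_0,\dots,m_j\}.
\]
We construct levels $\ell=\ell_0\le\ell_1\le\dots$ such that
\begin{equation}\label{induct}
|B_{r_{j+1}}\cap\{u>\ell_j\}|\le\tfrac12|B_{r_{j+1}}|,\qquad\int_{B_{r_j}\cap\{u>\ell_j\}}|F|\,dx\le\lambda_jr_j^n.
\end{equation}
Given $\ell_j$, use Lemma~\ref{lem:cacc} with $\psi=\ell_j$ and a cutoff function between $B_{r_{j+1}}$ and $B_{r_j}$. It shows that \eqref{H} holds in $B=B_{r_{j+1}}$ with $L=0$ and $\Phi=3\lambda_jr_j^{n-1}$. Apply Lemma~\ref{lem:layer}(ii) with $\rho^n=|B|/2$, and set $\ell_{j+1}=\ell_j+t$. If $k=k(n,\nu)\ge1$ is large enough, then \eqref{induct} holds for $j+1$, and
\[
\ell_{j+1}-\ell_j\le Cr_j\,g^{-1}(C\lambda_j).
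\]

Since $\lambda_j$ is a maximum, $g^{-1}(C\lambda_j)\le g^{-1}(CE)+\sum_{i\le j}g^{-1}(Cm_i)$. Summing over $j$ and changing the order of summation, we get
\[
\lim_{j\to\infty}\ell_j\le\ell+Cr\,g^{-1}(CE)+C\sum_{i\ge0}r_i\,g^{-1}(Cm_i).
\]
The $i$-th term of the sum is at most $\int_{r_i}^{2r_i}g^{-1}(C\mu(B_t)t^{1-n})\,dt$, so the sum is at most $\W^{C\mu}_G(x_0,2r)$. By \eqref{induct}, the set $\{u\le\lim_j\ell_j\}$ fills at least half of every ball $B_{r_{j+1}}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We may assume that the level $\ell$ appearing in \eqref{quantile} is finite. By Proposition~\ref{prop:flux}, we can apply Proposition~\ref{prop:iter} with this $\ell$, with $r=R/2$ and with $E=Cg(Cm/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $R=1$. We may assume that $0<\int_{B_1}u_+^\gamma\,dx<\infty$. With a small $\ve=\ve(n,\nu,\gamma)$ to be chosen, put
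\begin{gather*}
d_j=2^{-j-3},\qquad r_0=\tfrac14,\qquad r_{j+1}=r_j+d_j,\\
S_j=2^{jn/\gamma}\Big(\frac{8^n}{\ve^n}\int_{B_1}u_+^\gamma\,dx\Big)^{1/\gamma},\qquad
E_j=\int_{B_{r_j}\cap\{u>2S_j\}}|F|\,dx.
\end{gather*}
Then $r_j<\frac12$, so the sequence $(E_j)$ is bounded. By Chebyshev's inequality,
\begin{equation}\label{cheb}
|B_1\cap\{u>S_j\}|\le(\ve d_j)^n.
\end{equation}

Fix $j$ and let $B=B_{r_j+d_j/2}$. Choose $\psi\ge S_j$ such that $\psi=S_j$ on $B_{r_j}$, $\psi=2S_{j+1}$ outside $B$, and $|D\psi|\le L:=4S_{j+1}/d_j$. Let $\eta$ be a cutoff function between $B$ and $B_{r_{j+1}}$ with $|D\eta|\le2/d_j$. Outside $B$, the function $w=u-\psi$ satisfies $F\cdot Dw\ge0$, and $w>0$ only where $u>2S_{j+1}$. So Lemma~\ref{lem:cacc} gives \eqref{H} in $B$ for every $\Phi>\mu(B_{1/2})+2E_{j+1}/d_j$.

By \eqref{cheb}, Lemma~\ref{lem:layer}(i) applies with $\rho=\ve d_j$. For small $\ve$ we have $C\rho L\le S_j$, and therefore
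\[
E_j\le C\ve\big(d_j\,\mu(B_{1/2})+2E_{j+1}\big)\le\tfrac12\big(\mu(B_{1/2})+E_{j+1}\big).
\]
Iterating, we obtain $E_0\le\mu(B_{1/2})$.

Now apply Proposition~\ref{prop:iter} with $r=\frac14$, $\ell=2S_0$ and $E=4^n\mu(B_{1/2})$. Its first hypothesis follows from \eqref{cheb}. It remains to note that $g^{-1}(C\mu(B_{1/2}))\le2\W_G^{C\mu}(x_0,1)$.
\end{proof}

\section{Proof of the Hedberg--Wolff theorem}\label{sec:HW}

We use the fact that the constants in Theorems~\ref{thm:main} and~\ref{thm:signed} do not depend on $g$.

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
\textbf{Step 1. An auxiliary problem.}
For $\ve,\tau>0$, let $g_\ve(t)=g(t)+\ve t^n$ and $G_\ve(t)=\int_0^tg_\ve$. By the direct method, the functional
\[
I(v)=\int_\Omega G_\ve(|Dv|)\,dx-\tau\int_\Omega v\,d\mu
\]
has a minimizer $u$ in $W_0^{1,n+1}(\Omega)\subset C(\overline\Omega)$. Replacing $u$ by $|u|$, we may assume that $u\ge0$. Put $F=g_\ve(|Du|)Du/|Du|$. This operator satisfies \eqref{ass} with $g_\ve$ and $\nu=1$.

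For $\varphi\in C_0^\infty(\Omega)$, compare $u$ with $u+t(\varphi-u)$ and let $t\to0^+$. By convexity and monotone convergence,
\[
\int_\Omega F\cdot(D\varphi-Du)\,dx\ge\tau\int_\Omega(\varphi-u)\,d\mu.
\]
The choice $\varphi=0$ gives
\begin{equation}\label{E}
\mathcal E:=\int_\Omega|F||Du|\,dx\le\tau\int_\Omega u\,d\mu<\infty.
\end{equation}
Replacing $\varphi$ by $\pm k\varphi$ and letting $k\to\infty$ gives $-\dv F=\tau\mu$. By Lemma~\ref{lem:test}(iii), $u$ is superharmonic, with Riesz measure $\tau\mu$.

\textbf{Step 2. Sufficiency.}
Assume \eqref{energy}. We may decrease $R$ so that $R<\operatorname{dist}(\supp\mu,\partial\Omega)$. Let $\tau\le\lambda/C$. Since $g_\ve^{-1}\le g^{-1}$, Theorem~\ref{thm:signed} gives
\[
u(x)\le CR^{-n}\|u\|_{L^1(\Omega)}+C\,\W_G^{\lambda\mu}(x,R)\qquad\text{for }x\in\supp\mu.
\]
By the Poincar\'e inequality and \eqref{split}, $\|u\|_{L^1}\le C_\Omega(|\Omega|+\mathcal E/g(1))$. So \eqref{E} yields $\mathcal E\le\tau C'(1+\mathcal E)$, with $C'$ independent of $\ve$ and $\tau$. Fix $\tau$ so small that also $\tau C'\le\frac12$. Then $\mathcal E\le1$. Since $\widetilde G_\ve(|F|)\le|F||Du|$, Young's inequality gives
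\[
\tau\Big|\int_\Omega\varphi\,d\mu\Big|=\Big|\int_\Omega F\cdot D\varphi\,dx\Big|\le1+\int_\Omega G_\ve(|D\varphi|)\,dx.
\]
Letting $\ve\to0$, we obtain $\mu\in(W_0^{1,G}(\Omega))'$ with $\Lambda=2/\tau$.

\textbf{Step 3. Necessity.}
Let $\mu\in(W_0^{1,G}(\Omega))'$ with constant $\Lambda$, and take $\tau=1/(2\Lambda)$. Then
\[
\tau\int_\Omega\varphi\,d\mu\le\frac12+\frac12\int_\Omega G(|D\varphi|)\,dx\qquad\text{for }\varphi\in C_0^\infty(\Omega).
\]
Apply this to mollifications of $(u-\delta)_+$, use Jensen's inequality, and let $\delta\to0$. This shows that the inequality holds with $u$ in place of $\varphi$. Since $\int G(|Du|)\,dx\le\mathcal E$, we conclude from \eqref{E} that $\tau\int u\,d\mu\le1$.

If $KR<\operatorname{dist}(\supp\mu,\partial\Omega)$, the lower bound in Theorem~\ref{thm:main} now gives
\[
\int_\Omega\W_{G_\ve}^{\tau\mu/C}(x,R)\,d\mu(x)\le C/\tau.
\]
As $\ve\to0$, the functions $g_\ve^{-1}$ increase to $g^{-1}$, and \eqref{energy} follows by monotone convergence.
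\end{proof}

\end{document}
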